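# Complementarity and optimality of quantum-coherent mixtures of causal relations

Claude

*Autonomous unpublished manuscript*

## Abstract

Two quantum systems at different times can be linked by a common cause, by a cause-effect mechanism, or by a coherent mixture of the two. Such a mixture has three signatures: entanglement along each pathway, and entanglement induced between the pathways by conditioning on the later system. Here we determine how strong all three can be at once for qubits. For any initial state and any dynamics, the three concurrences are at most $(\sin\varphi,\cos\varphi,\sin\varphi\cos\varphi)$ for some angle $\varphi$. Every two-qubit unitary gate fed by a maximally entangled state attains this bound, which identifies exactly the gates that produce coherent mixtures. In terms of negativity, the partial swap used to demonstrate such mixtures is not optimal. We give a gate that raises both pathway negativities by a factor $\sqrt2$ with no loss of induced entanglement, and prove that no qubit process improves on it.

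## Introduction

In a classical causal model, conditioning on an effect can correlate its independent causes. This is Berkson's effect. MacLean, Ried, Spekkens and Resch [1] built a notion of coherence between causal relations on its quantum counterpart. Their class Coh contains the processes that are quantum on both the common-cause and the cause-effect pathway, and in which conditioning induces entanglement. They showed that a partial swap gate yields a member of this class, and realized it with photons.

Later work followed the family of partial swaps through the loss of coherence [2]. Feix and Brukner [3] introduced a different notion of superposition of the two relations. Nery *et al.* [4] found the processes that are most robust, against arbitrary noise, in resisting a decomposition into the two relations. Milz *et al.* [5] classified the entanglement that temporal processes can carry. These works establish existence or optimize a single figure of merit. To our knowledge, the joint limits on the three signatures that define Coh have not been determined.

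The present work finds these limits in the setting of Ref. [1], where the observed systems are qubits. Our main result is the exact trade-off among the three signatures, for arbitrary initial states, noisy gates and generalized measurements on the later system. It leads to a classification of all two-qubit gates and to an optimal coherent mixture. All results are analytic.

## Results

### Quantifying the three signatures

We use the framework of Ref. [1]. The earlier qubit is split into a version $C$ before an intervention and a version $D$ after it. The later qubit is $B$. A state of $C$ and an environment is prepared, and a channel then takes $D$ and the environment to $B$. The resulting *causal map* $\mathcal E_{CB|D}$ defines three families of two-qubit states:

- $\tau^x_{CB}$, obtained by preparing $|x\rangle$ on $D$;
- $\tau^c_{BD}$, the normalized Choi state conditioned on outcome $c$ on $C$;
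- $\tau^b_{CD}$, the normalized Choi state conditioned on outcome $b$ on $B$.

With $\mathcal C$ denoting the concurrence, define

$$
\mathcal C_{cc}=\sup\min_x\mathcal C(\tau^x_{CB}),\qquad
\mathcal C_{ce}=\sup\min_c\mathcal C(\tau^c_{BD}),\qquad
\mathcal C_{Bk}=\sup\min_b\mathcal C(\tau^b_{CD}).
$$

The suprema run over orthonormal bases of $D$, orthonormal bases of $C$, and finite POVMs on $B$, respectively. The minima ignore outcomes of zero probability. A causal map meets the criteria for Coh exactly when all three numbers are positive.

Replacing $\mathcal C$ by the negativity $\mathcal N(\tau)=\frac12(\|\tau^\Gamma\|_1-1)$, where $\Gamma$ is partial transposition, defines $\mathcal N_{cc}$, $\mathcal N_{ce}$ and $\mathcal N_{Bk}$. Negativities are the witnesses measured in Refs. [1,2].

### The trade-off for qubits

**Result 1.** *For every qubit causal map there is an angle $\varphi\in[0,\pi/2]$ such that*

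$$
\mathcal C_{cc}\le\sin\varphi,\qquad \mathcal C_{ce}\le\cos\varphi,\qquad \mathcal C_{Bk}\le\sin\varphi\cos\varphi. \tag{1}
$$

*For every $\varphi$, some causal map attains all three bounds.*

The bounds are proved in Supplementary Notes 1 and 2, and attainability follows from Result 2. In particular, the two pathways are complementary:

$$
\mathcal C_{cc}^2+\mathcal C_{ce}^2\le1. \tag{2}
$$

The induced concurrence never exceeds $1/2$, and its limit falls to zero as either pathway becomes perfect.

Equation (2) resembles the monogamy inequality of Coffman, Kundu and Wootters [6], but it concerns *conditional* states, for which general three-qubit states obey no such relation. In a GHZ state, measuring any one qubit can leave the other two maximally entangled. A causal map cannot behave this way, because $D$ cannot influence $C$.

### Causal relations realized by two-qubit gates

Let $C$ be maximally entangled with a qubit $E$. Let a unitary take $DE$ to $BF$, and discard $F$. Up to single-qubit unitaries, which do not change the signatures, every such gate has the form [7]

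$$
U=\exp\Big(\frac i2\sum_{k=1}^3\varphi_k\,\sigma_k\otimes\sigma_k\Big),\qquad \frac\pi2\ge\varphi_1\ge\varphi_2\ge|\varphi_3|. \tag{3}
$$

Here $D$ and $B$ are the first tensor factor.

**Result 2.** *The causal map realized by the gate (3) has*

$$
(\mathcal C_{cc},\mathcal C_{ce},\mathcal C_{Bk})=(\sin\varphi_2,\ \cos\varphi_2,\ \sin\varphi_2\cos\varphi_2).
$$

The proof is in Supplementary Note 3. The channels obtained by fixing one input of a gate (3) were studied by Karumanchi *et al.* [8] in the context of channel capacities.

For unitary gates, then, the Berkson signature is the product of the two pathway signatures. A gate realizes Coh exactly when $0<\varphi_2<\pi/2$. Up to local unitaries, the only exceptions are the controlled gates and the controlled gates composed with a swap.

The product formula does not extend to noisy gates. Completely dephasing $B$ in its optimal measurement basis preserves $\mathcal C_{Bk}$ and makes both pathways classical. The inequalities (1) hold regardless.

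### A mixture that outperforms the partial swap

Gates with the same $\varphi_2$ have the same concurrences, but their negativities can differ.

**Result 3.** *Every qubit causal map satisfies*

$$
\mathcal N_{cc}^2+\mathcal N_{ce}^2\le\frac14,\qquad \mathcal N_{Bk}\le\frac{\sqrt2-1}{4}. \tag{4}
$$

*The gates with angles $(\pi/2,\varphi,0)$ have $(\mathcal N_{cc},\mathcal N_{ce})=\frac12(\sin\varphi,\cos\varphi)$. At $\varphi=\pi/4$, both bounds in (4) are attained.*

The proof is in Supplementary Note 4. The gate at $\varphi=\pi/4$ is

$$
U_{\rm opt}=\exp\Big(\frac{i\pi}{4}\sigma_1\otimes\sigma_1+\frac{i\pi}{8}\sigma_2\otimes\sigma_2\Big).
$$

It is known in circuit synthesis as the B gate [9]. The partial swap of Ref. [1] has $\varphi_1=\varphi_2=\varphi_3=\pi/4$. Their ideal values are:

| Gate | $\mathcal N_{cc}$ | $\mathcal N_{ce}$ | $\mathcal N_{Bk}$ |
|---|---|---|---|
| Partial swap [1] | $1/4$ | $1/4$ | $(\sqrt2-1)/4$ |
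| $U_{\rm opt}$ | $\sqrt2/4$ | $\sqrt2/4$ | $(\sqrt2-1)/4$ |

By (4), no qubit causal map can raise an entry of the last row without lowering another. The induced negativity cannot be raised at all.

### More than two pathways

Consider a channel from $n$ qubits to one qubit, and fix a pure product input. Let $\mathcal C_i$ be the concurrence of the Choi state of the channel from qubit $i$ to the output, with the other qubits held in their fixed states.

**Result 4.** *The largest possible value of $\sum_i\mathcal C_i^2$ is $1$ for $n=2$, and $3/2$ for every $n\ge3$.*

The proof is in Supplementary Note 5. Two pathways of concurrence $1/\sqrt2$ saturate the two-pathway bound, yet there is room for a third of the same strength. Further pathways do not raise the total.

## Discussion

For qubits, the strongest coherent mixtures form a single curve in concurrence, and every unitary gate lies on it. Negativity separates the points of this curve further and shows that the partial swap can be strictly improved. Relation (2) also has a diagnostic use. If the state at $D$ and the outcomes at $C$ and $B$ appear to be qubits but the data violate (1), then at least one of these systems is not a qubit, or $D$ influences $C$.

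The dimension restriction matters. If $B$ consists of two qubits, it can receive $D$ and $E$ intact, as in a process of Ref. [4]. Both pathways are then perfect, and a Bell measurement on $B$ induces maximal entanglement.

Two questions remain open. One is the exact trade-off when $C$, $D$ and $B$ share a dimension larger than two. The other is whether the constant $3/2$ in Result 4 decreases when the concurrences must be attained for a whole basis of inputs.

## Methods

### Concurrence

Extend $\mathcal C$ to positive operators by $\mathcal C(t\sigma)=t\,\mathcal C(\sigma)$, and let $\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. For any decomposition $\sigma=\sum_f w_fw_f^\dagger$, form the symmetric matrix

$$
T_{fg}=w_f^{\mathsf T}(\epsilon\otimes\epsilon)\,w_g .
$$

Wootters' formula [10] states that $\mathcal C(\sigma)=\max(0,t_1-t_2-t_3-\cdots)$, where $t_1\ge t_2\ge\cdots$ are the singular values of $T$. Hence $\mathcal C(\sigma)\le t_1\le\|\sigma\|_\infty$.

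The concurrence is convex, so adding a separable operator cannot increase it. It is invariant under full transposition. Conjugation by $L\otimes L'$ multiplies it by $|\det L\det L'|$ [11].

For a $2\times2$ matrix $Z$, let $\delta(Z)$ be the difference of its singular values, so that

$$
\delta(Z)^2=\|Z\|_2^2-2|\det Z|. \tag{5}
$$

Suppose there are just two vectors, $w_f=|0\rangle\otimes a_f+|1\rangle\otimes a'_f$. Let $P$ and $P'$ be the matrices with columns $a_f$ and $a'_f$. Then

$$
\mathcal C(\sigma)=\delta(Z+Z^{\mathsf T}),\qquad Z=P^{\mathsf T}\epsilon P'. \tag{6}
$$

### Reduction to a channel

Purify the initial state and include the purifying system in the environment. By the Schmidt decomposition, only a qubit $E$ of the environment is used. The initial state is $\lambda_0|00\rangle+\lambda_1|11\rangle$, with marginal $\rho$ on $C$. It is followed by a channel $\Lambda:DE\to B$.

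Write $J(\cdot)$ for the normalized Choi state. Let $\Lambda_x$ and $\Lambda^e$ be the qubit channels obtained by fixing $D$ to $|x\rangle$ and $E$ to $|e\rangle$, respectively. Define three maxima over unit vectors:

$$
q_{cc}=\max_x\mathcal C(J(\Lambda_x)),\quad q_{ce}=\max_e\mathcal C(J(\Lambda^e)),\quad q_{Bk}=\max_b\mathcal C\big(\Lambda^\dagger(|b\rangle\langle b|)\big).
$$

The state $\tau^x_{CB}$ is $J(\Lambda_x)$ conjugated by $\sqrt{2\rho}$ on $C$, and $\det\sqrt{2\rho}=2\lambda_0\lambda_1\le1$. An outcome on $C$ leaves $E$ in a pure state $e$, so $\tau^c_{BD}=J(\Lambda^e)$.

Identifying $E$ with $C$, an effect $\Pi_b$ that occurs with probability $p_b$ gives

$$
p_b\,\tau^b_{CD}=\tfrac12\sqrt\rho\;\Lambda^\dagger(\Pi_b)^{\mathsf T}\sqrt\rho . \tag{7}
$$

By convexity, $p_b\,\mathcal C(\tau^b_{CD})\le\frac12\lambda_0\lambda_1q_{Bk}\operatorname{Tr}\Pi_b$. Summing over $b$ bounds the average concurrence, and hence the minimum, by $q_{Bk}/2$. Altogether,

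$$
\mathcal C_{cc}\le q_{cc},\qquad \mathcal C_{ce}\le q_{ce},\qquad \mathcal C_{Bk}\le \tfrac12q_{Bk}. \tag{8}
$$

## Supplementary Notes

### Supplementary Note 1: Complementarity of the pathways

We prove that $q_{cc}^2+q_{ce}^2\le1$.

**Reduction to two matrices.** Let $V:DE\to BF$ be an isometry that dilates $\Lambda$, with $\dim F\ge2$. Fix unit vectors $x$ and $e$. The vectors

$$
\psi_0=V|x,e\rangle,\qquad\psi_1=V|x,e^\perp\rangle,\qquad\psi_2=V|x^\perp,e\rangle
$$

are orthonormal. Since $B$ is a qubit, $\psi_0$ lies in $B\otimes F_0$ for some two-dimensional subspace $F_0$. For any $\psi$, let $[\psi]$ be the $2\times2$ matrix of its components in $B\otimes F_0$, with rows labelled by $B$. Define

$$
T(\psi)=\tfrac12(Z+Z^{\mathsf T}),\qquad Z=[\psi_0]^{\mathsf T}\epsilon\,[\psi]. \tag{9}
$$

Up to a local unitary, $J(\Lambda_x)$ is the sum of the operators $w_fw_f^\dagger$ with

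$$
w_f=\tfrac1{\sqrt2}\big(|0\rangle\otimes\langle f|\psi_0\rangle+|1\rangle\otimes\langle f|\psi_1\rangle\big),
$$

where $f$ runs over a basis of $F$ extending one of $F_0$. For $f$ outside $F_0$, the vector $w_f$ is a product. Equation (6) therefore gives $\mathcal C(J(\Lambda_x))\le\delta(T_1)$, where $T_i=T(\psi_i)$. Likewise $\mathcal C(J(\Lambda^e))\le\delta(T_2)$.

Hölder's inequality gives $\|T(\psi)\|_1\le\|[\psi_0]\|_2\,\|[\psi]\|_2\le\|\psi\|$. Hence, for all $z\in\mathbb C^2$,

$$
\|z_1T_1+z_2T_2\|_1^2\le|z_1|^2+|z_2|^2. \tag{10}
$$

It remains to deduce $\delta_1^2+\delta_2^2\le1$, where $\delta_i=\delta(T_i)$.

**Two quadratic forms.** Put $T_z=z_1T_1+z_2T_2$ and expand

$$
\begin{aligned}
G(z)&=\|T_z\|_2^2=G_{11}|z_1|^2+G_{22}|z_2|^2+2\operatorname{Re}(G_{12}\bar z_1z_2),\\
Q(z)&=2\det T_z=Q_{11}z_1^2+Q_{22}z_2^2+2Q_{12}z_1z_2 .
\end{aligned}
$$

Then $G+|Q|=\|T_z\|_1^2$ and $G-|Q|=\delta(T_z)^2$. In particular, $\delta_i^2=G_{ii}-|Q_{ii}|$. We bound $\kappa=|G_{12}|+|Q_{12}|$ from both sides.

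*Upper bound.* For given moduli $|z_1|,|z_2|$, choose the relative phase so that $G_{12}\bar z_1z_2\ge0$. Apply the triangle inequality to $Q$ and use (10):

$$
\delta_1^2|z_1|^2+\delta_2^2|z_2|^2+2\kappa|z_1z_2|\le|z_1|^2+|z_2|^2 .
$$

This holds for all moduli, so $\kappa^2\le(1-\delta_1^2)(1-\delta_2^2)$.

*Lower bound.* The matrices $\begin{pmatrix}u&ir\\ir&\bar u\end{pmatrix}$, with $u$ complex and $r$ real, have equal singular values. They form a real subspace of codimension three among complex symmetric $2\times2$ matrices. Since $z$ has four real components, some $z\ne0$ places $T_z$ in this subspace. For this $z$,

$$
0=G(z)-|Q(z)|\ge\delta_1^2|z_1|^2+\delta_2^2|z_2|^2-2\kappa|z_1z_2| .
$$

If $z_1z_2\ne0$, the arithmetic-geometric mean inequality gives $\kappa\ge\delta_1\delta_2$. If $z_1z_2=0$, one of the $\delta_i$ vanishes, and the same bound is trivial.

Together the two bounds give $\delta_1^2\delta_2^2\le(1-\delta_1^2)(1-\delta_2^2)$, which is $\delta_1^2+\delta_2^2\le1$. ∎

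### Supplementary Note 2: Bounds on the induced entanglement

Fix unit vectors $x$ and $b$, and set $M=\Lambda^\dagger(|b\rangle\langle b|)$. Since $0\le M\le\mathbb 1$, we have $\mathcal C(M)\le1$.

Write the eigenvalues of the operator $\langle x|M|x\rangle$ on $E$ as $\sin^2\theta_1$ and $\sin^2\theta_2$, with $\pi/2\ge\theta_1\ge\theta_2\ge0$. Work in its eigenbasis and define

$$
S=\operatorname{diag}(\sin\theta_1,\sin\theta_2),\quad S'=\operatorname{diag}(\cos\theta_1,\cos\theta_2),\quad \vartheta=\theta_1-\theta_2 .
$$

We show that this one angle controls both signatures:

$$
\mathcal C(J(\Lambda_x))\le\sin\vartheta,\qquad\text{and}\qquad \mathcal C(M)\le\sin2\vartheta\ \ \text{if }\vartheta\ge\pi/4. \tag{11}
$$

We use a standard fact [12]. A positive block matrix with diagonal blocks $X$ and $Y$ has off-diagonal block $X^{1/2}KY^{1/2}$, where $K$ is a contraction.

**The pathway.** In blocks labelled by $b$ and $b^\perp$,

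$$
2J(\Lambda_x)=\begin{pmatrix}S^2&SKS'\\S'K^\dagger S&S'^2\end{pmatrix}.
$$

A contraction is a convex combination of unitaries, so by convexity we may take $K$ unitary. Then (6) applies with $P=S$ and $P'=S'K^\dagger$.

The matrix $Z=S\epsilon S'K^\dagger$ has singular values $\sin\theta_1\cos\theta_2$ and $\sin\theta_2\cos\theta_1$, so $\delta(Z)=\sin\vartheta$. Write $Z=Z_s+a\epsilon$ with $Z_s$ symmetric. Then $\|Z\|_2^2=\|Z_s\|_2^2+2|a|^2$ and $\det Z=\det Z_s+a^2$. By (5),

$$
\delta(Z_s)^2=\|Z\|_2^2-2|a|^2-2|\det Z-a^2|\le\delta(Z)^2 .
$$

Since $\mathcal C(J(\Lambda_x))=\delta(Z_s)$, the first part of (11) follows.

**A normal form for $M$.** In blocks labelled by $x$ and $x^\perp$, the diagonal blocks of $M$ are $S^2$ and some $Y$. The off-diagonal block is $SKY^{1/2}$ for a new contraction $K$. With $L=Y^{1/2}K^\dagger$,

$$
M=WW^\dagger+|x^\perp\rangle\langle x^\perp|\otimes(Y-LL^\dagger),\qquad W=\begin{pmatrix}S\\L\end{pmatrix}.
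$$

The second term is positive and separable, so $\mathcal C(M)\le\mathcal C(WW^\dagger)$.

From $WW^\dagger\le\mathbb 1$ we get $W^\dagger W\le\mathbb 1$, that is, $L^\dagger L\le S'^2$. Hence $\epsilon L=RS'$ for a contraction $R$. By (6), $\mathcal C(M)\le\delta(T)$ with $T=SRS'+S'R^{\mathsf T}S$. Its entries are

$$
\begin{gathered}
T_{11}=R_{11}\sin2\theta_1,\qquad T_{22}=R_{22}\sin2\theta_2,\\
T_{12}=R_{12}\sin\theta_1\cos\theta_2+R_{21}\sin\theta_2\cos\theta_1 .
\end{gathered}
$$

Replacing $R$ by $\Delta R\Delta$, with $\Delta$ a diagonal unitary, leaves $\delta(T)$ unchanged. We may therefore assume $R_{11},R_{22}\ge0$.

**A linear bound.** We have both $|\det T|\ge|T_{12}|^2-T_{11}T_{22}$ and $|\det T|\ge\operatorname{Re}\det T$. Inserting these in (5) gives

$$
\delta(T)\le T_{11}+T_{22},\qquad \delta(T)^2\le(T_{11}-T_{22})^2+4(\operatorname{Re}T_{12})^2 .
$$

Put $s=\sin\vartheta$ and $c=\cos\vartheta$. For a suitable angle $\omega$, averaging the two bounds with weights $s^2$ and $c^2$ gives

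$$
\delta(T)\le\ell(R)=s^2(T_{11}+T_{22})+c^2\big[(T_{11}-T_{22})\cos\omega+2\operatorname{Re}T_{12}\sin\omega\big].
$$

This expression depends only on the entrywise real part of $R$, which is a real contraction. For fixed $\omega$ it is linear, so its maximum over real contractions is reached at an orthogonal matrix.

Set $\Sigma=\theta_1+\theta_2$. Then $\sin2\theta_1+\sin2\theta_2=2c\sin\Sigma$ and $\sin2\theta_1-\sin2\theta_2=2s\cos\Sigma$. There are two cases, each with $u^2+v^2=1$.

*Rotations,* $R=\begin{pmatrix}u&v\\-v&u\end{pmatrix}$. Here

$$
\tfrac12\ell=sc\,\big[u(s\sin\Sigma+c\cos\Sigma\cos\omega)+v\,c\sin\omega\big].
$$

By the Cauchy–Schwarz inequality, the square of the bracket is at most $s^2+c^2\cos^2\omega+c^2\sin^2\omega=1$.

*Reflections,* $R=\begin{pmatrix}u&v\\v&-u\end{pmatrix}$. Here

$$
\tfrac12\ell=u(s^3\cos\Sigma+c^3\sin\Sigma\cos\omega)+v\,c^2\sin\Sigma\sin\omega .
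$$

Apply the Cauchy–Schwarz inequality and complete a square:

$$
\tfrac14\ell^2\le c^4+(s^2-c^2)\cos^2\Sigma-s^2c^2(c\sin\Sigma\cos\omega-s\cos\Sigma)^2 .
$$

The ranges of $\theta_1$ and $\theta_2$ imply $\vartheta\le\Sigma\le\pi-\vartheta$, so $\cos^2\Sigma\le c^2$. For $\vartheta\ge\pi/4$ we have $s\ge c$, and the right-hand side is at most $s^2c^2$.

In both cases $\ell\le2sc$, which proves the second part of (11).

**Proof of the bounds (1).** Suppose $q_{cc}\ge1/\sqrt2$. Choose $x$ attaining $q_{cc}$, and define $\varphi$ by $\sin\varphi=q_{cc}$. Supplementary Note 1 gives $q_{ce}\le\cos\varphi$. For every $b$, the first part of (11) gives $\vartheta\ge\varphi\ge\pi/4$. The second part then gives $\mathcal C(M)\le\sin2\vartheta\le\sin2\varphi$, so $q_{Bk}\le\sin2\varphi$.

If $q_{ce}\ge1/\sqrt2$, exchange the roles of $D$ and $E$ and set $\cos\varphi=q_{ce}$. If neither condition holds, take $\varphi=\pi/4$ and use $q_{Bk}\le1$. In every case, (8) yields (1). ∎

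### Supplementary Note 3: Signatures of a general two-qubit gate

It suffices to exhibit bases that reach the values in Result 2. Indeed, if $\mathcal C_{cc}\ge\sin\varphi_2$ and $\mathcal C_{ce}\ge\cos\varphi_2$, then the angle in (1) must equal $\varphi_2$, and (1) supplies the matching upper bounds.

**The pathways.** Consider a gate of the exponential form in (3), with angles $\alpha,\beta$ on axes 1 and 2 satisfying $\pi/2\ge\alpha\ge|\beta|$. The third angle is arbitrary. Put $\nu_\pm=(\alpha\pm\beta)/2\in[0,\pi/2]$. Up to phases,

$$
\begin{aligned}
U|00\rangle&=\cos\nu_-|00\rangle+i\sin\nu_-|11\rangle,\\
U|01\rangle&=\cos\nu_+|01\rangle+i\sin\nu_+|10\rangle,\\
U|10\rangle&=\cos\nu_+|10\rangle+i\sin\nu_+|01\rangle.
\end{aligned}
$$

Up to local phases, fixing $D$ to $|0\rangle$ gives the Choi state $w_0w_0^\dagger+w_1w_1^\dagger$ with

$$
w_0=\frac{\cos\nu_-|00\rangle+i\sin\nu_+|11\rangle}{\sqrt2},\quad w_1=\frac{i\sin\nu_-|01\rangle+\cos\nu_+|10\rangle}{\sqrt2}. \tag{12}
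$$

Fixing $E$ to $|0\rangle$ gives instead

$$
w_0=\frac{\cos\nu_-|00\rangle+\cos\nu_+|11\rangle}{\sqrt2},\quad w_1=\frac{\sin\nu_-|01\rangle+\sin\nu_+|10\rangle}{\sqrt2}. \tag{13}
$$

In both cases the matrix $T$ is diagonal. The concurrences are $|\sin(\nu_+-\nu_-)|=|\sin\beta|$ and $\cos(\nu_++\nu_-)=\cos\alpha$, respectively. Since $U$ commutes with $\sigma_1\otimes\sigma_1$, the input $|1\rangle$ gives locally equivalent states.

Taking $(\alpha,\beta)=(\varphi_1,\varphi_2)$ in (12) shows that $\mathcal C_{cc}\ge\sin\varphi_2$. A cyclic relabelling of the axes, which is a local unitary, allows $(\alpha,\beta)=(\varphi_2,\varphi_3)$ in (13). Measuring $C$ steers $E$ into the required basis, so $\mathcal C_{ce}\ge\cos\varphi_2$.

**The Berkson effect.** Take $|b\rangle=\cos\eta|0\rangle+\sin\eta|1\rangle$. The operator $M=\Lambda^\dagger(|b\rangle\langle b|)$ is the projector onto the two vectors $w_f=U^\dagger|b,f\rangle$. By (7), $\tau^b_{CD}=M^{\mathsf T}/2$.

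The matrix $U$ is symmetric and commutes with $\epsilon\otimes\epsilon$. Writing $U^{-2}=\gamma_0\mathbb 1+\sum_k\gamma_k\sigma_k\otimes\sigma_k$ and using $b^{\mathsf T}\epsilon b=0$, we obtain

$$
T=\sum_k\gamma_km_k\,\epsilon\sigma_k,\qquad m_k=b^{\mathsf T}\epsilon\sigma_kb .
$$

Explicitly, $m=(\cos2\eta,\ i,\ -\sin2\eta)$. By (5),

$$
\mathcal C(M)^2=2\sum_k|\gamma_km_k|^2-2\Big|\sum_k\gamma_k^2m_k^2\Big|. \tag{14}
$$

Expanding $U^{-2}$ gives $\gamma_1=\cos\varphi_1\sin\varphi_2\sin\varphi_3-i\sin\varphi_1\cos\varphi_2\cos\varphi_3$, and cyclically. With $r_k=\sin^2\varphi_k$, it follows that $\gamma_k^2+r_k$ is independent of $k$, and that

$$
|\gamma_1|^2=r_1-r_1r_2-r_1r_3+r_2r_3,\quad\text{and cyclically.}
$$

Since $r_1\ge r_2\ge r_3$, we can choose $\eta$ with $r_1\cos^22\eta+r_3\sin^22\eta=r_2$. The second sum in (14) then vanishes. In the first sum,

$$
|\gamma_1|^2\cos^22\eta+|\gamma_3|^2\sin^22\eta=r_2(1-r_2)+r_2(r_1+r_3-r_2)-r_1r_3 .
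$$

Adding $|\gamma_2|^2=r_2(1-r_1-r_3)+r_1r_3$ gives $2r_2(1-r_2)$. Hence $\mathcal C(M)=\sin2\varphi_2$.

The orthogonal outcome has $\eta$ shifted by $\pi/2$, which leaves (14) unchanged. Both induced states therefore have concurrence $\sin\varphi_2\cos\varphi_2$. ∎

### Supplementary Note 4: Optimal negativities

**Upper bounds.** Every two-qubit state obeys $2\mathcal N\le\mathcal C$ [13], so (2) gives the first bound in (4).

For the second, take any POVM on $B$ with nonzero elements, and put $\sigma_b=\sqrt\rho\,\Lambda^\dagger(\Pi_b)^{\mathsf T}\sqrt\rho$. The traces of the $\sigma_b$ sum to 2, as do those of the $\Pi_b$. Thus for some outcome, $\sigma=\sigma_b/\operatorname{Tr}\Pi_b$ satisfies

$$
\operatorname{Tr}\sigma\ge1,\qquad\sigma\le\rho\otimes\mathbb 1 .
$$

Let $\chi$ be the projector onto a unit vector with Schmidt coefficients $\mu_0\ge\mu_1$. The eigenvalues of $\chi^\Gamma$ are $\mu_0^2,\ \mu_0\mu_1,\ \mu_1^2$ and $-\mu_0\mu_1$. The last has a maximally entangled eigenvector $\zeta$, so $\langle\zeta|\sigma|\zeta\rangle\le\langle\zeta|\rho\otimes\mathbb 1|\zeta\rangle=1/2$. Therefore

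$$
\operatorname{Tr}(\sigma\chi^\Gamma)\ge\mu_1^2\operatorname{Tr}\sigma-\frac{\mu_1^2+\mu_0\mu_1}{2}\ge\frac{\mu_1^2-\mu_0\mu_1}{2}\ge\frac{1-\sqrt2}{4}.
$$

The partial transpose of a two-qubit state has at most one negative eigenvalue [14]. Since $\tau^b_{CD}=\sigma/\operatorname{Tr}\sigma$, its negativity is at most $(\sqrt2-1)/4$.

**Attainability.** For the angles $(\pi/2,\varphi,0)$, use $(\alpha,\beta)=(\pi/2,\varphi)$ in (12) and $(\alpha,\beta)=(\varphi,0)$ in (13). Up to local phases, each state is a mixture of two Bell states. The weights are $(1\pm\sin\varphi)/2$ and $(1\pm\cos\varphi)/2$, so the negativities are $\frac12\sin\varphi$ and $\frac12\cos\varphi$.

When $\varphi_2=\pi/4$, Supplementary Note 3 gives $\delta(T)=1$ for both outcomes on $B$. Since $t_1\le1$, the singular values of $T$ are 1 and 0. By the Takagi factorization of $T$, the range of $M$ has an orthonormal basis consisting of a maximally entangled vector and a product vector. In suitable local bases,

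$$
\tau^b_{CD}=\tfrac12|00\rangle\langle00|+\tfrac14(|01\rangle+|10\rangle)(\langle01|+\langle10|).
$$

This is locally equivalent to the induced state of Ref. [1], and its negativity is $(\sqrt2-1)/4$.

**The partial swap.** Here $\nu_-=0$ and $\nu_+=\pi/4$. The partial transposes of (12) and (13) each have their negative eigenvalue in a block unitarily equivalent to $\frac14\begin{pmatrix}0&\sqrt2\\\sqrt2&1\end{pmatrix}$. That eigenvalue is $-1/4$. The partial swap commutes with $u\otimes u$ for every single-qubit unitary $u$, so every basis gives the same value. ∎

### Supplementary Note 5: Several pathways

The case $n=2$ follows from Supplementary Note 1 and Result 2.

For general $n$, let $\psi_0$ be the image of the fixed input under a dilating isometry. Let $\psi_i$ be the image when qubit $i$ is replaced by its orthogonal state. These vectors are orthonormal. As in Supplementary Note 1, $\mathcal C_i\le\delta(T(\psi_i))\le\|T(\psi_i)\|_2$.

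Choose bases in which $[\psi_0]=\operatorname{diag}(a_0,a_1)$ with $a_0,a_1\ge0$. If $[\psi]$ has entries $y_{jk}$, then (9) gives

$$
\|T(\psi)\|_2^2=a_0^2|y_{10}|^2+a_1^2|y_{01}|^2+\tfrac12|a_0y_{11}-a_1y_{00}|^2 .
$$

Each squared modulus is the squared overlap of $\psi$ with a fixed unit vector. Bessel's inequality therefore gives

$$
\sum_i\mathcal C_i^2\le a_0^2+a_1^2+\tfrac12=\tfrac32 .
$$

For equality, take $a_0a_1=1/4$ and $\xi=e^{2\pi i/3}$. Define three vectors in $B\otimes F_0$ by

$$
[\psi_k]=\frac1{\sqrt3}\begin{pmatrix}-a_1\xi^k&-\xi^{2k}\\1&a_0\xi^k\end{pmatrix},\qquad k=1,2,3.
$$

Together with $\psi_0$ they are orthonormal, so this assignment extends to an isometry on all $n$ qubits once $F$ is large enough. Equation (9) gives

$$
T(\psi_k)=\frac1{\sqrt3}\begin{pmatrix}a_0&\xi^k/2\\\xi^k/2&a_1\xi^{2k}\end{pmatrix}.
$$

This matrix has determinant zero and squared Hilbert–Schmidt norm $1/2$. The vectors have no components outside $B\otimes F_0$, so $\mathcal C_k^2=\delta(T(\psi_k))^2=1/2$ for $k=1,2,3$. ∎
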